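\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quot}{Result}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\kk}{\Bbbk}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\begin{document}

\title{On the Betti Numbers of Quadratic Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large the minimal free resolution of an ideal generated by
quadratic monomials in $n$ variables can be. Such an ideal is encoded by a
commuting structure with some marked elements, and its Betti numbers can be
read off from inflations of the associated non-commuting complexes.

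The main theorem says that the Betti table of the ideal is bounded, entry by
entry, by a weighted average of the Betti tables of structures whose commuting
relation is transitive. The same average reproduces the Hilbert series exactly.

From this we find, for every $n$ and over every field, the largest total Betti
number of an edge ideal in $n$ variables, together with all extremal graphs.
The growth rate is $1794^{1/9}=2.2989\ldots$, which closes a gap left open by
M.~Adamaszek. For ideals with a Gr\"obner basis of quadrics we also find the
exact maximum, and its growth rate is $50^{1/4}$.

We end with the corresponding sharp bounds for vertex cover ideals and for the
commutator subgroups of right-angled Coxeter groups.
\end{abstract}

\section{Introduction}

Let $P$ be a polynomial ring in $n$ variables over a field $\kk$. The graded
Betti numbers of a homogeneous ideal $I$ are the numbers
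$\beta_{i,j}(P/I)=\dim \operatorname{Tor}^P_i(P/I,\kk)_j$, and their sum
$\beta(P/I)$ is the total rank of the minimal free resolution of $P/I$. Among
ideals with a given Hilbert function these numbers are largest for the
lexicographic ideal, by the theorem of Bigatti, Hulett and Pardue (see
\cite{HH}). Lexicographic ideals are seldom generated by quadrics, so that
theorem does not tell us how large the resolution of a quadratic ideal can be.

The basic case is the edge ideal $I(\Gamma)$ of a graph $\Gamma$ on $n$
vertices, generated by the monomials $z_uz_v$ for the edges $uv$. Here
M.~Adamaszek \cite{Ad} proved that
$$
\beta(P/I(\Gamma)) \leq (1+4^{1/5})^n \approx 2.320^n ,
$$
and he observed that a disjoint union of complete graphs on $9$ vertices has
$$
\beta(P/I(\Gamma)) = 1794^{n/9} \approx 2.299^n .
$$
The true growth rate is one of the quantities left undetermined in
\cite[Table 1]{Ad}, and we know of no later improvement of either bound. By
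Hochster's formula, $\beta(P/I(\Gamma))$ is the sum of the total Betti numbers
of the $2^n$ induced subcomplexes of a flag complex. The sharp bounds for a
single flag complex are known (see \cite{K}, \cite{Ad}, \cite{BB}), and the
upper bound above comes from applying such a bound to each summand. The
difficulty is that the summands cannot all be extremal at once.

We solve this problem with an idea of J.~Pakianathan and E.~Yal\c c\i n
\cite{PY}. They attach a non-commuting complex to any set with a reflexive
symmetric relation and sort the vertices into centralizer classes. By the
inflation formula of Bj\"orner, Wachs and Welker \cite{BWW}, each further
element of a class adds one suspended link to the complex. When the relation
is transitive, the complex is a join of discrete sets. We use this description
to \emph{change} the sizes of the classes, letting one class absorb another
until the relation has become transitive.

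Call $J$ a \emph{block ideal} if the variables can be split into blocks so that
$J$ is a sum with one term for each block, this term being generated either by
all quadratic monomials in the block or by all squarefree ones. Our main
theorem is:

\begin{quot}[Theorem~\ref{thm: main}]
Let $I\subset P$ be generated by quadratic monomials. There are block ideals
$J_1,\dots,J_s$ in $P$ and positive weights $\theta_1,\dots,\theta_s$ with sum
$1$, all independent of $\kk$, such that
$$
\Hilb(P/I)=\sum_l \theta_l \Hilb(P/J_l), \qquad
\beta_{i,j}(P/I)\leq \sum_l \theta_l\, \beta_{i,j}(P/J_l)
$$
for all $i$ and $j$. If $I$ is squarefree, then so are the $J_l$.
\end{quot}

Thus every graded Betti number, and every nonnegative linear combination of
them, takes its maximum at a block ideal. For the total Betti number we can
carry out the maximization completely. Put
$$
e_m=(m-2)2^{m-1}+2,
$$
which is the total Betti number for the complete graph on $m$ vertices. A
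partition is \emph{balanced} if its parts differ by at most one. Let $E(n,k)$
and $E'(n,k)$ be the products of the numbers $e_m$ and $e_{m+1}$ respectively,
as $m$ runs over the parts of the balanced partition of $n$ into $k$ parts. We
set $E(n,0)=E'(n,0)=0$.

\begin{quot}[Theorem~\ref{thm: edge}]
For $n\geq 2$, the largest value of $\beta(P/I(\Gamma))$ over all graphs
$\Gamma$ on $n$ vertices is
$$
\max\{E(n,\lfloor n/9\rfloor),\,E(n,\lceil n/9\rceil)\}\leq 1794^{n/9}.
$$
It is attained only by balanced disjoint unions of complete graphs.
\end{quot}

Since squares are allowed in Result 1, we can also pass to initial ideals.

\begin{quot}[Theorem~\ref{thm: quad}]
For $n \geq 2$, the largest value of $\beta(P/I)$ over all ideals $I\subset P$
with a Gr\"obner basis of quadrics is
$$
\max\{E'(n,\lfloor n/4\rfloor),\,E'(n,\lceil n/4\rceil)\}\leq 50^{n/4}.
$$
\end{quot}

When the Krull dimension is bounded, one graph is extremal for a whole row of
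the Betti table. For the entry with $i+d=n$ this is the known bound on the top
Betti number of a flag complex (see \cite{CN}).

\begin{quot}[Theorem~\ref{thm: row}]
Among the graphs on $n$ vertices with independence number at most $d\leq n$,
the balanced disjoint union of $d$ complete graphs maximizes $\beta_{i,i+d}$
for every $i$.
\end{quot}

Replacing vertices by copies of other vertices is Zykov's symmetrization
\cite{Zy}. It was applied to M\"obius functions of posets by Ziegler \cite{Zi},
to the Betti numbers of a single flag complex by Kozlov \cite{K}, and to counts
of induced complete multipartite subgraphs by Brown and Sidorenko \cite{BS}.
What we add is a pointwise inequality, Lemma~\ref{lem: local}, which holds for
every induced subcomplex and keeps track of all links. Its coefficients vary
with the subcomplex, but they average to constants, and so the whole resolution
can be treated in one step. The operation creates triangles, and we make no
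claim about the problems on triangle-free graphs in \cite{Ad}.

\section{Background}

We first recall the language of \cite[Sections 4 and 5]{PY}. All sets are
finite, and homology is reduced with coefficients in $\kk$. The complex
$\{\emptyset\}$ has homology $\kk$ in degree $-1$. Inequalities between
polynomials are meant coefficientwise.

\begin{defn}
By a \emph{commuting structure} we mean a set $S$ carrying a relation $\sim$
which is reflexive and symmetric. The \emph{centralizer} of $v$ is
$C(v)=\{u\in S: u\sim v\}$, and $C(F)$ denotes the union of the $C(v)$ for
$v\in F$. A subset is \emph{non-commuting} if no two distinct elements of it
are related. For $W\subseteq S$, the non-commuting subsets of $W$ form a
simplicial complex $NC(W)$, and we put
$$
h(W)=\sum_{k\geq 0}\dim \tilde H_{k-1}(NC(W))\,t^k .
$$
\end{defn}

A commuting structure is the same thing as a graph, with an edge joining any
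two distinct commuting elements, and $NC(S)$ is the independence complex of
this graph. The link of a face $F$ in $NC(W)$ is $NC(W-C(F))$. We have
$h(\emptyset)=1$, and $h(W)=(m-1)t$ if $W$ consists of $m\geq 1$ pairwise
commuting elements.

If no element of $W_1$ commutes with an element of $W_2$, then
$NC(W_1\cup W_2)$ is the join of $NC(W_1)$ and $NC(W_2)$. This is the duality
lemma of \cite{PY}. By the K\"unneth formula for joins it gives
\begin{equation}
\label{eq: join}
h(W_1\cup W_2)=h(W_1)\,h(W_2).
\end{equation}

If each vertex $v$ of a connected complex $K$ is replaced by $m_v\geq 1$
mutually non-adjacent copies, the resulting \emph{inflation} is homotopy
equivalent to a wedge. It has $\prod_{v\in F}(m_v-1)$ copies of the $|F|$-fold
suspension of $\Lk F$ for each face $F$ of $K$, including the empty one
\cite{BWW}. We need the one-vertex case of this formula in homology, without
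the connectivity assumption, and the standard inequality that goes with it.

\begin{lem}
\label{lem: h}
For $v\in W$ we have $h(W)\leq h(W-v)+t\,h(W-C(v))$. Equality holds if
$NC(W-v)$ is a cone, and also if $C(u)=C(v)$ for some $u\in W-v$.
\end{lem}
\begin{proof}
The complex $NC(W)$ is obtained from $NC(W-v)$ by attaching a cone over
$L=NC(W-C(v))$. So there is an exact sequence
$$
\tilde H_k(L)\to \tilde H_k(NC(W-v))\to \tilde H_k(NC(W))\to
\tilde H_{k-1}(L)\to \tilde H_{k-1}(NC(W-v)).
$$
This gives the inequality, with equality whenever the inclusion of $L$ in
$NC(W-v)$ is zero in homology. That is clear if $NC(W-v)$ is a cone. If
$C(u)=C(v)$, the inclusion factors through the cone $u*L$.
\end{proof}

On the algebraic side we use the following facts. Let $K$ be a simplicial
complex on a set $S$, with Stanley--Reisner ideal $I_K$ in
$P=\kk[z_v: v\in S]$. We write $K_W$ for the subcomplex induced on $W$, and
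$I_K^\vee$ for the Alexander dual ideal.

\medskip
\noindent
(a) Hochster's formula \cite[Corollary 5.12]{MS}:
$$
\beta_{i,j}(P/I_K)=\sum_{|W|=j}\dim\tilde H_{j-i-1}(K_W).
$$

\noindent
(b) Its dual form \cite[Corollary 1.40]{MS}:
$$
\beta_{i,j}(I_K^\vee)=\sum_{F\in K,\ |F|=|S|-j}\dim\tilde H_{i-1}(\Lk F).
$$

\noindent
(c) A monomial ideal and its polarization have the same graded Betti numbers
\cite[Corollary 1.6.3]{HH}.

\medskip
\noindent
(d) For a homogeneous ideal $I$ and any monomial order,
$\beta_{i,j}(P/I)\leq\beta_{i,j}(P/\operatorname{in} I)$
\cite[Corollary 3.3.3]{HH}.

\section{Marked commuting structures}

To allow squares among the generators we add one more piece of data.

\begin{defn}
A \emph{marked commuting structure} is a commuting structure $S$ in which some
of the elements, possibly none, are declared to be marked. Its ideal
$I(S)\subset P=\kk[z_v:v\in S]$ is generated by the $z_uz_v$ with $u\neq v$ and
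$u\sim v$, and by the $z_v^2$ with $v$ marked. Its \emph{Betti polynomial} is
$$
B_S(x,t)=\sum_{i,j}\beta_{i,j}(P/I(S))\,x^jt^{j-i}.
$$
For $W\subseteq S$ we put
$$
H_S(W)=\sum_F (xt)^{|F|}\,h(W-C(F)),
$$
where $F$ runs over the non-commuting sets of marked elements of $W$, including
the empty set.
\end{defn}

Every ideal generated by quadratic monomials is $I(S)$ for exactly one such
structure on the set of variables, and $\beta(P/I(S))=B_S(1,1)$. The
polynomial $H_S(W)$ depends only on the relation and the marks within $W$. It
is modelled on the inflation formula: for an integer $x\geq 0$, it counts the
homology of $NC(W)$ after each marked vertex has been replaced by $x+1$ copies.
The same sum computes the resolution.

\begin{pro}
\label{pro: Hochster}
For every marked commuting structure,
$B_S(x,t)=\sum_{W\subseteq S}x^{|W|}H_S(W)$.
\end{pro}
\begin{proof}
For each marked $v$ adjoin a new element $v'$ which commutes only with itself
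and with $v$. The edge ideal of the enlarged structure is the polarization of
$I(S)$. Hence by facts (a) and (c),
$$
B_S(x,t)=\sum_{W,F}x^{|W|+|F|}\,h(W\cup F'),
$$
where $W\subseteq S$, $F$ is any set of marked elements, and
$F'=\{v':v\in F\}$. It is enough to show that $h(W\cup F')$ equals
$t^{|F|}h(W-C(F))$ when $F$ is a non-commuting subset of $W$, and is zero
otherwise.

We use induction on $|F|$, the case $F=\emptyset$ being trivial. If some
$v\in F$ is not in $W$, then $NC(W\cup F')$ is a cone with apex $v'$, and we
get zero. Otherwise take any $v\in F$. Deleting $v$ leaves a cone with apex
$v'$, so Lemma~\ref{lem: h} gives
$$
h(W\cup F')=t\,h\bigl((W-C(v))\cup (F-v)'\bigr).
$$
Now $F-v$ is a non-commuting subset of $W-C(v)$ exactly when $F$ is
non-commuting, and the induction hypothesis finishes the proof.
\end{proof}

Next we check that $H_S$ obeys the same rule as $h$. Put $c_v=(1+x)t$ if $v$ is
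marked, and $c_v=t$ if it is not.

\begin{lem}
\label{lem: H}
For $v\in W$ we have
$$
H_S(W)\leq H_S(W-v)+c_v\,H_S(W-C(v)),
$$
with equality if $C(u)=C(v)$ for some $u\in W-v$.
\end{lem}
\begin{proof}
Sets $F$ containing $v$ occur in the definition of $H_S(W)$ only when $v$ is
marked, and then their total contribution is $xt\,H_S(W-C(v))$.

The other sets $F$ are those which occur in $H_S(W-v)$. If $v\in C(F)$, then
$F$ contributes the same term to $H_S(W)$ and to $H_S(W-v)$. If $v\notin C(F)$,
that is, if $F\subseteq W-C(v)$, then Lemma~\ref{lem: h} gives
$$
h(W-C(F))\leq h((W-v)-C(F))+t\,h((W-C(v))-C(F)).
$$
So these sets contribute at most $H_S(W-v)+t\,H_S(W-C(v))$ in all.

If $C(u)=C(v)$, then $v\notin C(F)$ implies $u\notin C(F)$. In that case each
use of Lemma~\ref{lem: h} above is an equality.
\end{proof}

\begin{defn}
Two elements of $S$ lie in the same \emph{class} if they have the same
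centralizer and are either both marked or both unmarked. We call $S$ a
\emph{block structure} if elements of different classes never commute.
\end{defn}

Elements of one class commute with each other. For two different classes,
either all pairs of representatives commute or none do. The ideals of block
structures are precisely the block ideals of the introduction.

\begin{pro}
\label{pro: block}
Put $p_m=1+tf_m$, where
$$
f_m=\sum_{j\geq 1}(j-1)\binom{m}{j}x^j=(1+x)^{m-1}\bigl((m-1)x-1\bigr)+1 .
$$
The Betti polynomial of a block structure is the product of a factor $p_m$ for
each unmarked class of size $m$ and a factor $p_{m+1}$ for each marked class of
size $m$. Moreover $p_m(1,1)=e_m$.
\end{pro}
\begin{proof}
By (\ref{eq: join}) and Proposition~\ref{pro: Hochster}, both $H_S$ and $B_S$
are multiplicative over the classes. Suppose $W$ consists of $j\geq1$ elements
of one class. Then $H_S(W)=(j-1)t$ if the class is unmarked, and
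\begin{equation}
\label{eq: class}
H_S(W)=(j-1)t+jxt
\end{equation}
if it is marked. Summing over $W$ gives $p_m$ in the first case. In the second
case the coefficient of $x^jt$, for $j\geq 1$, is
$(j-1)\binom mj+(j-1)\binom m{j-1}=(j-1)\binom{m+1}j$. The last statement is a
substitution.
\end{proof}

\section{Merging classes}

If $S$ is not a block structure, it has two different classes $X$ and $Y$ which
commute. We fix such a pair, choose $a\in X$ and $b\in Y$, and write
$T=S-(X\cup Y)$.

\begin{defn}
The structure $S_X$ is obtained from $S$ by turning every element of $Y$ into a
copy of $a$. More precisely, $S_X$ has the same underlying set as $S$ and
agrees with $S$ on $T\cup X$. An element of $Y$ commutes with all of $X\cup Y$
and with those elements of $T$ which commute with $a$, and it is marked exactly
when $a$ is. The structure $S_Y$ is defined in the same way with the roles of
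$X$ and $Y$ exchanged.
\end{defn}

In $S_X$ the set $X\cup Y$ lies in one class, and no class contained in $T$ has
been split. Hence $S_X$, and likewise $S_Y$, has fewer classes than $S$. The
following comparison is the heart of the paper.

\begin{lem}
\label{lem: local}
Let $W\subseteq S$, and put $i=|W\cap X|$, $j=|W\cap Y|$ and $m=i+j$. If
$m\geq 1$, then
$$
H_S(W)\leq \frac{i}{m}\,H_{S_X}(W)+\frac{j}{m}\,H_{S_Y}(W).
$$
\end{lem}
\begin{proof}
Let $W_0=W\cap T$, and define
\begin{align*}
U&=H_S(W_0\cup\{a\}), & U'&=c_a\,H_S(W_0-C(a)),\\
V&=H_S(W_0\cup\{b\}), & V'&=c_b\,H_S(W_0-C(b)).
\end{align*}
In $S_X$ the $m$ elements of $W-W_0$ are all copies of $a$. Remove them one at
a time until only one is left. The equality case of Lemma~\ref{lem: H} applies
at every step. Doing the same in $S_Y$, we find
\begin{equation}
\label{eq: pure}
H_{S_X}(W)=U+(m-1)U',\qquad H_{S_Y}(W)=V+(m-1)V'.
\end{equation}

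Now work in $S$, and suppose that $i\geq 1$. Remove the $j$ elements of
$W\cap Y$, and then all but one of the elements of $W\cap X$. Both $C(a)$ and
$C(b)$ contain $X\cup Y$. So the term added by Lemma~\ref{lem: H} is $V'$ at
each of the first $j$ steps and $U'$ at each of the others. Thus
$$
H_S(W)\leq U+(i-1)U'+jV' \qquad\text{if } i\geq 1,
$$
and by symmetry
$$
H_S(W)\leq V+(j-1)V'+iU' \qquad\text{if } j\geq 1.
$$
Multiply these by $i/m$ and $j/m$ and add, leaving out an inequality whose
multiplier is zero. The coefficient of $U'$ becomes $i(m-1)/m$ and that of $V'$
becomes $j(m-1)/m$. The lemma now follows from (\ref{eq: pure}).
\end{proof}

The weights in this lemma depend on $W$. The dependence disappears when we sum
over all subsets.

\begin{pro}
\label{pro: merge}
Let $\theta=|X|/(|X|+|Y|)$. Then:

\smallskip
\noindent
{\rm (a)} $B_S\leq\theta B_{S_X}+(1-\theta)B_{S_Y}$. This is strict at $x=t=1$
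if the inequality of Lemma~\ref{lem: local} is strict at $x=t=1$ for some $W$.

\noindent
{\rm (b)} $H_S(S)\leq \theta H_{S_X}(S)+(1-\theta)H_{S_Y}(S)$.

\noindent
{\rm (c)} $\Hilb(P/I(S))=\theta\Hilb(P/I(S_X))+(1-\theta)\Hilb(P/I(S_Y))$.

\noindent
{\rm (d)} The Krull dimensions of $P/I(S_X)$ and $P/I(S_Y)$ are at most that of
$P/I(S)$.
\end{pro}
\begin{proof}
Group the sets $W$ in Proposition~\ref{pro: Hochster} according to $W_0=W\cap T$
and $m=|W-T|$. If $m=0$, the three structures agree on $W$. If $m\geq 1$, then
by (\ref{eq: pure}) the polynomials $H_{S_X}(W)$ and $H_{S_Y}(W)$ are constant
on each group, and so is $|W|$. The mean of $i/m$ over the $m$-element subsets
of $X\cup Y$ is $\theta$. Summing Lemma~\ref{lem: local} over each group proves
(a). Part (b) is the case $W=S$ of the lemma.

Sort the monomials outside $I(S)$ by their supports. This shows that the
Hilbert series, in a variable $q$, is $\sum_{F\in NC(S)}\prod_{v\in F}g_v$,
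where $g_v=q$ for marked $v$ and $g_v=q/(1-q)$ for unmarked $v$. A face
contains at most one element of $X\cup Y$. So the series is
$N+|X|N_a+|Y|N_b$, where $N$, $N_a$ and $N_b$ are the sums over the faces
inside $T$, through $a$ and through $b$. For $S_X$ and $S_Y$ it is
$N+|X\cup Y|N_a$ and $N+|X\cup Y|N_b$ respectively, which proves (c).

The Krull dimension is the largest size of a non-commuting set of unmarked
elements. If such a set in $S_X$ contains an element of $Y$, we may replace
that element by $a$ and obtain such a set in $S$. The same holds for $S_Y$, and
(d) follows.
\end{proof}

\begin{thm}
\label{thm: main}
Let $S$ be a marked commuting structure. There are block structures
$S_1,\dots,S_s$ on the same set and positive rational numbers
$\theta_1,\dots,\theta_s$ with sum $1$, all independent of $\kk$, such that
$$
B_S\leq\sum_l\theta_lB_{S_l},\qquad H_S(S)\leq\sum_l\theta_lH_{S_l}(S)
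$$
and
$$
\Hilb(P/I(S))=\sum_l\theta_l\Hilb(P/I(S_l)).
$$
Each $P/I(S_l)$ has Krull dimension at most that of $P/I(S)$. If no element of
$S$ is marked, or if every element is, then the same is true of each $S_l$.
\end{thm}
\begin{proof}
We use induction on the number of classes. For a block structure there is
nothing to prove. Otherwise choose $X$ and $Y$ as above, apply the induction
hypothesis to $S_X$ and $S_Y$, and combine the two averages by
Proposition~\ref{pro: merge}. None of these choices involves the field.
\end{proof}

\begin{ex}
Let $I=(z_az_b,z_bz_c)$, $X=\{a\}$ and $Y=\{b\}$. Then $I(S_X)=(z_az_b)$, and
$I(S_Y)$ is the edge ideal of a triangle. Here the bound is attained, since
$$
B_S=1+2x^2t+x^3t=\tfrac12(1+x^2t)+\tfrac12(1+3x^2t+2x^3t).
$$
\end{ex}

\begin{cor}
\label{cor: linear}
Let $\Phi$ be a linear function on polynomials in $x$ and $t$ which is
nonnegative on monomials. The maximum of $\Phi(B_S)$ over all edge ideals in
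$n$ variables is
$$
\max\ \Phi(p_{m_1}p_{m_2}\cdots p_{m_k}),
$$
taken over the partitions $n=m_1+\dots+m_k$. For all ideals generated by
quadratic monomials, the same holds with $p_{m_l+1}$ in place of $p_{m_l}$. In
particular, these maxima do not depend on the field.
\end{cor}
\begin{proof}
An average is at most its largest term. So this follows from
Theorem~\ref{thm: main} and Proposition~\ref{pro: block}, using
$p_m\leq p_{m+1}$ for the second statement.
\end{proof}

\section{Extremal ideals}

It remains to optimize over partitions. The first values of $e_m$ are
$$
1,\ 2,\ 6,\ 18,\ 50,\ 130,\ 322,\ 770,\ 1794,\ 4098 .
$$

\begin{lem}
\label{lem: numbers}
The ratios $r_m=e_{m+1}/e_m$ satisfy $r_1=2$ and $r_2=r_3>r_4>r_5>\dots>2$.
Also
$$
770^{1/8}<1794^{1/9}>4098^{1/10},\qquad 18^{1/3}<50^{1/4}>130^{1/5}.
$$
\end{lem}
\begin{proof}
We have $e_{m+1}=2e_m+2^m-2$. Hence for $m\geq 2$,
$$
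\frac1{r_m-2}=\frac{m-2}{2}+\frac{m}{2^m-2}.
$$
This equals $1$ for $m=2$ and $m=3$. For $m\geq3$ the last term lies in
$(0,1/2]$, so the expression is strictly increasing from there on.

The inequalities for $1794$ follow from $(1794/770)^8>2.32^8>770$ and
$(4098/1794)^9<2.29^9<1794$. Those for $50$ are $18^4<50^3$ and $130^4<50^5$.
\end{proof}

In the next two statements $\epsilon=0$ corresponds to structures with no
marked elements, and $\epsilon=1$ to structures in which all elements are
marked. We put $\sigma=9$ if $\epsilon=0$ and $\sigma=4$ if $\epsilon=1$.

\begin{lem}
\label{lem: partitions}
Let $n\geq 2$ and $d\geq 1$. Suppose that $m_1,\dots,m_k$ maximizes
$\prod_l e_{m_l+\epsilon}$ among the partitions of $n$ into at most $d$ parts.
Then this partition is balanced and has no part equal to $1$. If
$d\leq n/\sigma$ then $k=d$, and otherwise $k$ is $\lfloor n/\sigma\rfloor$ or
$\lceil n/\sigma\rceil$. The product is at most
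$e_{\sigma+\epsilon}^{\,n/\sigma}$, with equality only if every part is
$\sigma$.
\end{lem}
\begin{proof}
The first assertion is clear if $k=1$, so let $k\geq2$. Suppose a part $m$ has
$m+\epsilon\leq2$, and add it to another part $m'$. If $\epsilon=0$, we lose
the factor $e_m<2^m$ and gain a factor of at least $2^m$. If $\epsilon=1$, then
$m=1$, and we lose the factor $2$ and gain $r_{m'+1}>2$. Both contradict
maximality, so every part has $m+\epsilon\geq3$. If two parts satisfy
$m'\geq m+2$, then replacing them by $m+1$ and $m'-1$ multiplies the product by
$r_{m+\epsilon}/r_{m'+\epsilon-1}>1$. Hence the partition is balanced.

In particular $k\leq n/2$. Let $\psi$ be the piecewise linear function on
$[2,\infty)$ whose value at each integer $m$ is
$$
\psi(m)=\log e_{m+\epsilon}-\frac m\sigma\log e_{\sigma+\epsilon}.
$$
By Lemma~\ref{lem: numbers}, $\psi$ is concave, $\psi(\sigma)=0$ and
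$\psi(\sigma\pm1)<0$. So $\psi$ is negative everywhere except at $\sigma$. For
any $k\leq n/2$, the logarithm of the product for the balanced partition into
$k$ parts is
$$
\frac n\sigma\log e_{\sigma+\epsilon}+k\,\psi(n/k).
$$
Since $\psi$ is a minimum of affine functions, so is $k\,\psi(n/k)$ as a
function of the real variable $k\in(0,n/2]$. This function is therefore
concave, and it takes its maximum $0$ only at $k=n/\sigma$. It is strictly
increasing before that point and strictly decreasing after it. As
$\lceil n/\sigma\rceil\leq n/2$, the remaining assertions follow.
\end{proof}

Theorem~\ref{thm: main} shows that some block structure is extremal. We now
show that nothing else is.

\begin{pro}
\label{pro: unique}
Let $n\geq2$ and $d\geq 1$. Consider either the unmarked structures on $n$
elements whose non-commuting sets have size at most $d$, or all structures on
$n$ elements in which every element is marked. In either family, a structure
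which maximizes $B_S(1,1)$ is a block structure.
\end{pro}
\begin{proof}
Both families are closed under merging, by Proposition~\ref{pro: merge}(d).
Suppose the statement fails, and let $S$ be a maximizer which is not a block
structure and has as few classes as possible. Choose $X$, $Y$, $a$, $b$ and $T$
as in Section 4. By Proposition~\ref{pro: merge}(a), $S_X$ and $S_Y$ are also
maximizers. They have fewer classes, so they are block structures.

It follows that $\sim$ is an equivalence relation on $T\cup X$ and on
$T\cup Y$. Hence each of $K_a=C(a)\cap T$ and $K_b=C(b)\cap T$ is either empty
or an equivalence class of $T$. They are not equal, since $X\neq Y$ and the
marks are uniform. So they are disjoint, and by symmetry we may assume that
$K_b$ is not empty. Then $K_b$ is a class of the extremal block structure
$S_X$. By Lemma~\ref{lem: partitions}, applied with $d=n$ in the marked case,
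it contains two different elements $c$ and $c'$.

Let $W=\{a,b,c,c'\}$. In $S$, the complex $NC(W)$ consists of the isolated
vertex $b$ and the two edges $ac$ and $ac'$. The faces whose links have nonzero
homology are $\emptyset$, $a$, $b$, $ac$ and $ac'$, and each of these links has
total Betti number $1$. In $S_X$ the set $W$ splits into two commuting pairs,
and in $S_Y$ all of its elements commute. So at $x=t=1$ we have
$$
\begin{array}{c|ccc}
 & H_S(W) & H_{S_X}(W) & H_{S_Y}(W)\\ \hline
\epsilon=0 & 1 & 1 & 3\\
\epsilon=1 & 5 & 9 & 7
\end{array}
$$
Here $i=j=1$, so the inequality of Lemma~\ref{lem: local} is strict for $W$.
Thus $B_S(1,1)$ is strictly smaller than an average of $B_{S_X}(1,1)$ and
$B_{S_Y}(1,1)$, which is a contradiction.
\end{proof}

\begin{thm}
\label{thm: edge}
Let $\Gamma$ be a graph on $n\geq2$ vertices. Over any field,
$$
\beta(P/I(\Gamma))\leq
\max\{E(n,\lfloor n/9\rfloor),\,E(n,\lceil n/9\rceil)\}\leq 1794^{n/9}.
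$$
The first inequality is an equality if and only if $\Gamma$ is a balanced
disjoint union of $k$ complete graphs, where $k$ is $\lfloor n/9\rfloor$ or
$\lceil n/9\rceil$ and $E(n,k)$ attains the maximum. The value $1794^{n/9}$ is
attained only by disjoint unions of complete graphs on $9$ vertices.

If $\Gamma$ has independence number at most $d$, where $d\leq n/9$, then
$\beta(P/I(\Gamma))\leq E(n,d)$. Equality holds exactly for the balanced
disjoint union of $d$ complete graphs.
\end{thm}
\begin{proof}
By Proposition~\ref{pro: unique}, a maximizer is a disjoint union of complete
graphs. Its independence number is the number of components, and its total
Betti number is given by Proposition~\ref{pro: block}. Now apply
Lemma~\ref{lem: partitions} with $\epsilon=0$, taking $d=n$ for the first part.
\end{proof}

\begin{rem}
For $n\geq72$ the choice between the two values of $k$ depends only on the
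remainder $r$ of $n$ modulo $9$. Let $r\neq 0$. One candidate has $r$
components of size $10$, the other has $9-r$ components of size $8$, and all
remaining components have size $9$. In the notation of
Lemma~\ref{lem: partitions} we have $\psi(10)=-0.00641\ldots$ and
$\psi(8)=-0.01334\ldots$. So the first candidate is the unique extremal graph
for $r\leq6$, and the second for $r=7$ and $r=8$.
\end{rem}

\begin{thm}
\label{thm: quad}
Let $n\geq 2$, and let $I\subset P$ be a homogeneous ideal which has a
Gr\"obner basis of quadrics for some choice of coordinates and monomial order.
Then
$$
\beta(P/I)\leq\max\{E'(n,\lfloor n/4\rfloor),\,E'(n,\lceil n/4\rceil)\}
\leq 50^{n/4}.
$$
Among ideals generated by quadratic monomials, the first bound is attained
exactly by the ideals $\mathfrak m_1^2+\dots+\mathfrak m_k^2$. Here the
$\mathfrak m_l$ are generated by the blocks of a balanced partition of the
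variables, $k$ is $\lfloor n/4\rfloor$ or $\lceil n/4\rceil$, and $E'(n,k)$
attains the maximum.
\end{thm}
\begin{proof}
By fact (d) of Section 2 we may assume that $I=I(S)$. Marking a further element
$v$ keeps every term in Proposition~\ref{pro: Hochster} and adds the nonzero
term with $W=F=\{v\}$. So in a maximizer every element is marked. The theorem
now follows from Propositions~\ref{pro: unique} and \ref{pro: block} and
Lemma~\ref{lem: partitions}, with $\epsilon=1$ and $d=n$.
\end{proof}

\begin{rem}
The algebras in Theorem~\ref{thm: quad} are Koszul. We do not know whether the
same bound holds for every Koszul quotient of $P$.
\end{rem}

For a single graded Betti number, the best partition in
Corollary~\ref{cor: linear} depends on the position in the table. When the
dimension is bounded, however, one partition serves for the whole of the last
row which can be nonzero.

\begin{thm}
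\label{thm: row}
Let $\Gamma$ be a graph on $n$ vertices with independence number at most $d$,
where $d\leq n$. Let $\Gamma_{n,d}$ be the balanced disjoint union of $d$
complete graphs on $n$ vertices. Then for all $i$,
$$
\beta_{i,i+d}(P/I(\Gamma))\leq\beta_{i,i+d}(P/I(\Gamma_{n,d})).
$$
\end{thm}
\begin{proof}
We have to bound the coefficient of $t^d$ in the Betti polynomial. By
Theorem~\ref{thm: main} it is enough to do so for disjoint unions of at most
$d$ complete graphs. The coefficient is zero if there are fewer than $d$
components, and it is $f_{m_1}\cdots f_{m_d}$ if the components have sizes
$m_1,\dots,m_d$.

For $m,D\geq1$, the closed form in Proposition~\ref{pro: block} gives
$$
f_{m+1}f_{m+D}-f_mf_{m+D+1}
=x^2(1+x)^{m-1}\bigl[D(1+x)^{m+D}-(m+D)(1+x)^D+m\bigr].
$$
The bracket has constant term zero. For $l\geq1$ its coefficient of $x^l$ is
$$
\frac{D(m+D)}{l}\left[\binom{m+D-1}{l-1}-\binom{D-1}{l-1}\right]\geq0 .
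$$
So bringing two unbalanced parts closer together does not decrease any
coefficient of the product. Repeating this leads to the balanced partition.
\end{proof}

\section{Duality}

We finish by passing to two dual settings. The Alexander dual of $I(\Gamma)$ is
the \emph{cover ideal} $I(\Gamma)^\vee$, whose minimal generators correspond to
the minimal vertex covers of $\Gamma$. By fact (b) of Section 2, its Betti
numbers are sums over the links of the independence complex, and these are the
sums which appear in the inflation formula.

\begin{cor}
\label{cor: cover}
Let $\Gamma$ be a graph on $n$ vertices. The Betti table of $I(\Gamma)^\vee$ is
bounded, entry by entry, by a weighted average of the Betti tables of cover
ideals of disjoint unions of complete graphs on $n$ vertices. In particular
$$
\sum_{i,j}\beta_{i,j}(I(\Gamma)^\vee)\leq 3^{n/2},
$$
and equality holds for a perfect matching.
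\end{cor}
\begin{proof}
Let $S$ be the commuting structure of $\Gamma$ with every element marked. By
fact (b), $\beta_{i,n-r}(I(\Gamma)^\vee)$ is the coefficient of $x^rt^{r+i}$ in
$H_S(S)$. So the first statement is contained in Theorem~\ref{thm: main}. By
(\ref{eq: class}), a block structure with classes of sizes $m_l$ has
$H_S(S)=\prod_l(2m_l-1)$ at $x=t=1$. Finally $2m-1\leq3^{m/2}$ for every
integer $m\geq 1$, with equality for $m=2$.
\end{proof}

For $i=0$ the same argument bounds the number of maximal independent sets by
the largest product $\prod_l m_l$, which is the theorem of Moon and Moser
\cite{MM}. Corollary~\ref{cor: cover} extends their theorem from the generators
of the cover ideal to all of its syzygies.

Now let $G$ be a right-angled Coxeter group with standard generating set $S$,
and let $K$ be the complex of sets of pairwise commuting generators. The
commutator subgroup of $G$ has the real moment-angle complex of $K$ as a
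classifying space, and
$$
H_k([G,G];\kk)\cong\bigoplus_{W\subseteq S}\tilde H_{k-1}(K_W)
$$
(see \cite{PV}). Give $S$ the dual commuting structure in the sense of
\cite{PY}, in which two distinct generators are related when they do not
commute in $G$. Then $K=NC(S)$, and the total dimension of the homology above
is $B_S(1,1)$. Theorem~\ref{thm: edge} therefore takes the following form.

\begin{cor}
If $G$ is a right-angled Coxeter group on $n\geq2$ generators, then
$$
\sum_k\dim H_k([G,G];\kk)\leq 1794^{n/9}.
$$
Equality holds if and only if $9$ divides $n$ and $G$ is the direct product of
$n/9$ groups, each of which is the free product of nine groups of order $2$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Ad} M. Adamaszek, \emph{Extremal problems related to Betti numbers of
flag complexes}, Discrete Appl. Math. 173 (2014), 8--15; arXiv:1109.4775.

\bibitem{BB} L. Beers and M. B. Botnan, \emph{Extremal Betti numbers and
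persistence in flag complexes}, 41st International Symposium on Computational
Geometry, 2025.

\bibitem{BWW} A. Bj\"orner, M. L. Wachs and V. Welker, \emph{Poset fiber
theorems}, Trans. Amer. Math. Soc. 357 (2005), 1877--1899.

\bibitem{BS} J. I. Brown and A. Sidorenko, \emph{The inducibility of complete
bipartite graphs}, J. Graph Theory 18 (1994), 629--645.

\bibitem{CN} K. F. E. Chong and E. Nevo, \emph{Flag complexes and homology},
J. Combin. Theory Ser. A 182 (2021); arXiv:1908.08308.

\bibitem{HH} J. Herzog and T. Hibi, \emph{Monomial Ideals}, Graduate Texts in
Mathematics 260, Springer, 2011.

\bibitem{K} D. N. Kozlov, \emph{Convex hulls of $f$- and $\beta$-vectors},
Discrete Comput. Geom. 18 (1997), 421--431.

\bibitem{MS} E. Miller and B. Sturmfels, \emph{Combinatorial Commutative
Algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem{MM} J. W. Moon and L. Moser, \emph{On cliques in graphs}, Israel J.
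Math. 3 (1965), 23--28.

\bibitem{PY} J. Pakianathan and E. Yal\c c\i n, \emph{On commuting and
non-commuting complexes}, J. Algebra 236 (2001), 396--418.

\bibitem{PV} T. E. Panov and Ya. A. Veryovkin, \emph{Polyhedral products and
commutator subgroups of right-angled Artin and Coxeter groups}, Sb. Math. 207
(2016), 1582--1600.

\bibitem{Zi} G. M. Ziegler, \emph{Posets with maximal M\"obius function},
J. Combin. Theory Ser. A 56 (1991), 203--222.

\bibitem{Zy} A. A. Zykov, \emph{On some properties of linear complexes}, Mat.
Sbornik N.S. 24(66) (1949), 163--188.

\end{thebibliography}

\end{document}
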